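# Single vector-like quark production at the LHC at next-to-next-to-leading order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the QCD description of the single production of a heavy vector-like quark $T$ to next-to-next-to-leading order (NNLO). The missing ingredient at this order is the exchange of two gluons between the light and heavy quark lines. We compute it in closed form at leading power in $M_W/M_T$, for any ratio of $M_T$ to the partonic energy. It cancels in the total rate, which becomes a threefold integral over known structure functions. It does modify the forward jet, whose geometric mean transverse momentum rises by $\frac23\zeta(3)\alpha_s^2\simeq1.1\%$ for any parton densities. We also match the four- and five-flavour schemes, and find a leading bottom-mass term of relative size about $10^{-4}$. All results are analytic.

## 1. Introduction

Vector-like quarks (VLQs) appear in composite Higgs models and in many other extensions of the Standard Model. Their pair production falls quickly with their mass, so LHC searches increasingly target single production [1]. These searches identify the signal through a forward jet. They therefore need both the total rate and the spectrum of that jet.

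Existing predictions are accurate to next-to-leading order (NLO) in QCD [2]. Cacciapaglia *et al.* [3] compared the four- and five-flavour-number schemes (4FNS and 5FNS) at this order. Their two rates differ by up to about 30%, and no matched prediction was available to them. Later work added width and interference effects [4]. To our knowledge, there is no NNLO prediction.

More is known about the closely related $t$-channel production of a top quark. Its factorisable NNLO corrections, which act on each quark line separately, were computed in Refs. [5]. The corresponding heavy-quark structure functions are now known analytically for any mass [6,7]. The non-factorisable corrections involve 428 two-loop master integrals and have been evaluated numerically for the physical top mass [8,9].

In vector-boson fusion, Liu, Melnikov and Penin obtained the non-factorisable term analytically from Glauber-gluon exchange [10], and the first correction to their result is known [11]. That expansion requires the partonic energy $\sqrt s$ to be much larger than the produced mass. It cannot be used as it stands for a VLQ, where typically $M_T^2/s\simeq1/2$.

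In this work, we show that a large $M_T/M_W$ is enough for the Glauber region to dominate, and we compute its contribution with the full dependence on $M_T^2/s$. This completes the NNLO cross section up to a power-suppressed remainder. We then match it to the 4FNS.

Section 2 sets up the calculation and derives its ingredients. Section 3 gives the total rate, the matching and the jet distributions. We conclude in Section 4.

## 2. Theoretical framework and analytic ingredients

We use the benchmark of Ref. [3], a narrow colour triplet of charge 2/3 and mass $M\equiv M_T$ with the interaction

$$
\mathcal L_{\rm int}=\frac{g\kappa}{\sqrt2}\,\bar T\gamma^\mu P_L b\;W^+_\mu+{\rm h.c.}\tag{2.1}
$$

The Born process is $q(p_1)\,b(p_2)\to q'(p_3)\,T(p_4)$, and our expansion parameter is $\lambda=M_W/M$. Power estimates are understood up to logarithms of $\lambda$.

As is customary, $s$-channel and $TW$ production are treated as separate processes, and closed top-quark loops are left out. Proton 1 supplies the light line. The opposite assignment doubles the rate. The interference between the two assignments is power suppressed, because it needs the light quark to be collinear to both beams.

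A single gluon joining the two lines leaves a traceless colour matrix on each of them. Through order $\alpha_s^2$, the only surviving connection consists of two gluons, real or virtual, each attached to both lines. Its colour factor is ${\rm Tr}(t^at^b)\,{\rm Tr}(t^at^b)/N_c^2$ for any ordering of the vertices. It can thus be computed in an abelian theory [8–10] with coupling $a$, where

$$
a^2=\frac{N_c^2-1}{4N_c^2}\,\alpha_s^2=\frac29\,\alpha_s^2 .\tag{2.2}
$$

We call this the colour-exchange term. All other terms are factorisable.

### Factorisable terms

We recall the structure-function formula of Ref. [12] in variables suited to a heavy quark. Let the protons have momenta $P_{1,2}$, with $S=2P_1\!\cdot\!P_2$. The $W$ boson carries momentum $q$ to the heavy line, and $Q^2=-q^2$. Define

$$
\nu_1=-2P_1\!\cdot q,\quad \nu_2=2P_2\!\cdot q,\quad x_1=\frac{Q^2}{\nu_1},\quad \xi=\frac{Q^2+M^2}{\nu_2},\quad x=\frac{Q^2+M^2}{x_1\xi S}.
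$$

The hadronic tensors of the currents $\gamma^\mu(1-\gamma_5)$ define structure functions $F_i(x_1,Q^2)$ for the light line and $G_i(\xi,Q^2)$ for the $b\to T$ line. At leading order (LO), $F_2=2x_1(q+\bar q)$, $F_3=2(q-\bar q)$ and $F_L=F_2-2x_1F_1=0$, while $G_1=b$, $G_2=2\xi b$ and $G_3=2b$. The cross section is

$$
\sigma_{\rm SF}=\frac{g^4\kappa^2}{128\,S}\int\frac{d^4q}{(2\pi)^4}\,\frac{(4\pi)^2\,W_1^{\mu\nu}W_{2\mu\nu}}{(Q^2+M_W^2)^2}.
$$

The measure is $d^4q=\pi\,d\nu_1d\nu_2\,dQ^2/(2S)$, and the squared transverse momentum of the $W$ boson is $(1-x)Q^2\ge0$. The light current is conserved, so only the projections $\hat P_i$ of the $P_i$ orthogonal to $q$ enter. With $\hat P_i^2=\nu_i^2/(4Q^2)$ and $\hat P_1\!\cdot\!\hat P_2=S(2-x)/4$, the contraction gives

$$
\begin{aligned}
\sigma_{\rm SF}=\frac{g^4\kappa^2}{256\pi}\int\!\frac{dQ^2}{(Q^2+M_W^2)^2}\frac{dx_1}{x_1}\frac{d\xi}{\xi}\,\theta(1-x)\,\bigg\{&\Big[(1-x)F_2+\frac{x^2}{4}F_L\Big]G_2\\
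&+\frac{Q^2}{S}\Big[\frac{x\,(2F_2-3F_L)}{2x_1}\,G_1+\Big(1-\frac x2\Big)F_3G_3\Big]\bigg\}.
\end{aligned}\tag{2.3}
$$

For the quark channel at LO, this reproduces $d\hat\sigma/dQ^2=g^4\kappa^2(1-M^2/s)/[64\pi(Q^2+M_W^2)^2]$.

The coefficient functions of the $F_i$ are known through $\alpha_s^2$ [13]. Those of the $G_i$ are given through $\alpha_s^2$, in all partonic channels and for any $Q^2/M^2$, in Refs. [6,7]. They apply with the replacements $c\to T$ and $s\to b$ and with five light flavours. Our normalisation is twice that of Ref. [6].

The heavy current has no singularity in $q^2$ below order $M^2$, so the $G_i$ can be expanded in $Q^2/M^2$. Up to corrections of order $\lambda^2$, we may set $Q^2=0$ in $G_2$ and in $x$, and drop the second line of Eq. (2.3). At fixed $x_1$ and $\xi$, the LO spectrum is then

$$
\frac{d\sigma_{\rm LO}}{\sigma_{\rm LO}}=\frac{dy}{(1+y)^2},\qquad y=\frac{Q^2}{M_W^2}.\tag{2.4}
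$$

Let $\bar F_i$ be the average of $F_i$ with this weight. Define the moments $\bar F_i(N)=\frac12\int dx_1\,x_1^{N-2}\bar F_i$ and $G(N)=\frac12\int d\xi\,\xi^{N-2}G_2(\xi,0)$. With $\tau=M^2/S$ at fixed $M$, the leading-power rate becomes

$$
\int_0^1\! d\tau\,\tau^{N-2}\sigma_{\rm SF}=\frac{g^4\kappa^2}{64\pi M_W^2}\,f_W(N)\,G(N),\qquad f_W(N)=\frac{\bar F_2(N)}{N(N-1)}+\frac{\bar F_L(N)}{4(N+1)}.\tag{2.5}
$$

Up to normalisation, $f_W$ is the longitudinal $W$ density of Ref. [14].

### Colour exchange: virtual gluons

We work in the frame where $T$ has no longitudinal momentum, and write $k^2=k^+k^--\mathbf k^2$. The incoming partons have $p_1^+=P$ and $p_2^-\simeq M$. The outgoing light quark has $p_3^+=\bar xP$, with $\bar x=1-x$, and transverse momentum $\mathbf p$. We do not take $x$ to be small. Since $Q^2=\mathbf p^2/\bar x$, the Born amplitude $A_0$ is proportional to

$$
\psi(\mathbf p)=\frac1{\mathbf p^2+\omega^2},\qquad \omega^2=\bar xM_W^2 .\tag{2.6}
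$$

It is enhanced by $\lambda^{-2}$ for $|\mathbf p|\sim\lambda M$. The longitudinal term of the $W$ propagator vanishes on the light line. We use Feynman gauge for the gluons and give them a small mass $\delta$, which is allowed in the abelian theory.

A hard gluon has one of two effects. It can take the $W$ boson far off shell, which costs $\lambda^2$. It can also combine with a second hard gluon into a contact interaction. This replaces a propagator $1/\mathbf k^2$ by $1/M^2$ and costs $\lambda^2$ again.

Consider next a gluon with $|\mathbf k|\lesssim\lambda M$, whose momentum $k$ flows from the heavy line to the light one. If it is soft or collinear to $p_1$, it couples eikonally to the heavy line, up to terms of order $\lambda$. If it is soft or collinear to $p_2$, the same holds for the light line. The $W$ boson carries $q+k$ for every insertion point. Summing over these points on the heavy and light lines therefore gives, respectively,

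$$
H=\frac1{k^+-\beta_1+i0}-\frac1{k^+-\beta_2-i0},\qquad
L=\frac1{k^--\alpha_1+i0}-\frac1{k^--\alpha_2-i0}.\tag{2.7}
$$

The shifts follow from the quark denominators:

$$
\alpha_1=\frac{\mathbf k^2}{P},\qquad \alpha_2=\frac{2\,\mathbf p\cdot\mathbf k-\mathbf k^2}{\bar xP},\qquad |\beta_{1,2}|\lesssim\lambda|\mathbf k|+|k^-| .
$$

The two terms of each factor have opposite residues because the colour charge is the same on both sides of the weak vertex.

For large arguments, $H$ and $L$ thus fall as $\beta/(k^+)^2$ and $\alpha/(k^-)^2$. This removes the leading power from both collinear regions. In the soft region $k^\pm\sim|\mathbf k|$, the factor $L$ leaves a suppression $\alpha/|\mathbf k|\lesssim\lambda$. With two gluons, the eikonal identity [15] produces one such difference for each gluon, so the same conclusions hold.

The remaining region is $|k^\pm|\lesssim\lambda|\mathbf k|$, where the gluon denominator reduces to $-(\mathbf k^2+\delta^2)$. None of these estimates required $s\gg M^2$. In this region, the one-loop amplitude is

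$$
\frac{A_1}{A_0}=4\pi i a\int\frac{dk^+dk^-d^2\mathbf k}{(2\pi)^4}\,\frac{H\,L}{\mathbf k^2+\delta^2}\,\frac{Q^2+M_W^2}{D_W},\tag{2.8}
$$

$$
D_W=M_W^2+(\mathbf p-\mathbf k)^2+\frac x{\bar x}\,\mathbf p^2-xPk^--i0 .
$$

Only $H$ depends on $k^+$, and its integral is $-2\pi i$.

The term $xPk^-$ in $D_W$ is absent at leading order in the high-energy limit, but it must be kept here. It places the $W$ pole in the lower half of the $k^-$ plane, together with the first pole of $L$. Closing the contour upwards, the diagrams with a gluon on the incoming light quark vanish. The others give $-2\pi i/D_W$ at $k^-=\alpha_2$, where

$$
D_W=M_W^2+(\mathbf p-\mathbf k)^2+\frac x{\bar x}(\mathbf p-\mathbf k)^2=\frac{1}{\bar x\,\psi(\mathbf p-\mathbf k)} .\tag{2.9}
$$

At two loops, only the heavy-quark propagators depend on $k_1^+$ and $k_2^+$. Integrating over these components puts all three vertices of that line at the same light-front time. The sum over their six orderings then gives $(-2\pi i)^2$.

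If gluon $i$ attaches to the incoming light quark, $k_i^-$ appears in at least two denominators. All their poles lie in the lower half-plane, so the diagram vanishes. Both gluons must therefore attach to the outgoing quark. At fixed $K=k_1+k_2$, their two orderings give

$$
\int dk_1^-\left[\frac1{k_1^--c+i0}-\frac1{k_1^--c'-i0}\right]=-2\pi i ,
$$

whatever the real constants $c$ and $c'$. The $K^-$ integral is the one leading to Eq. (2.9). Including the symmetry factor, we have for $n=1,2$

$$
\frac{A_n}{A_0}=\frac{(-ia)^n}{n!}\int\prod_{i=1}^n\frac{d^2\mathbf k_i}{\pi(\mathbf k_i^2+\delta^2)}\;\frac{\psi(\mathbf p-\sum_i\mathbf k_i)}{\psi(\mathbf p)} .\tag{2.10}
$$

This factor does not depend on any helicity.

In transverse position space, these are the first terms in the expansion of $K_0(\omega r)\exp[-2iaK_0(\delta r)]$. As $\delta\to0$, the exponential becomes $(\omega r)^{2ia}$ times a constant phase. We transform back with Eq. 6.576.3 of Ref. [16],

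$$
\int_0^\infty dr\,r^{1+2ia}K_0(r)\,J_0(\sqrt y\,r)=2^{2ia}\,\Gamma(1+ia)^2\,{}_2F_1(1+ia,1+ia;1;-y),
$$

where $y=\mathbf p^2/\omega^2=Q^2/M_W^2$. After Euler's transformation,

$$
\left|\frac A{A_0}\right|^2=|\Gamma(1+ia)|^4\,\big|{}_2F_1(-ia,-ia;1;-y)\big|^2 .
$$

The expansions are $|\Gamma(1+ia)|^4=1-\pi^2a^2/3+\dots$ and ${}_2F_1=1-a^2\,{\rm Li}_2(-y)+\dots$ To the order that applies to QCD,

$$
\left|\frac A{A_0}\right|^2=1+a^2\chi(y),\qquad \chi(y)=-\frac{\pi^2}3-2\,{\rm Li}_2(-y).\tag{2.11}
$$

We can make two independent checks. First, the exact one-loop infrared pole, Eq. (2.5) of Ref. [9], reads in our variables

$$
\frac{a}{2\pi\epsilon}\left\{2\pi i+\ln\left[\Big(1-\frac{Q^2}s\Big)\Big(1-\frac{Q^2}{s-M^2}\Big)\right]\right\}.
$$

The logarithm is of order $\lambda^2$ at any fixed $x$, and the remaining $ia/\epsilon$ is the pole of Eq. (2.10) in dimensional regularisation. Second, for $x\to0$ the argument $y$ becomes $\mathbf p^2/M_W^2$. The function $\chi$ then coincides with Eq. (14) of Ref. [10], the limit of vector-boson fusion in which one jet has no transverse momentum.

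### Colour exchange: real gluons

A real gluon contributes through the interference of its emission from the two lines. The $W$ momenta in the two amplitudes differ by $k$. Both propagators are enhanced only if $|\mathbf k|\lesssim\lambda M$.

Let $Y$ be the gluon rapidity along $p_1$. We use Coulomb gauge and measure emission amplitudes in units of $g_sA_0/|\mathbf k|$.

The light quark is deflected by an angle of order $\lambda$. Outside that cone, its initial- and final-state emissions cancel, so its amplitude is of order $\min(1,\lambda e^Y)$.

On the heavy line, $T$ is at rest up to order $\lambda$. The incoming $b$ quark gives an eikonal amplitude $1-\cos\theta\sim\min(1,e^{-2Y})$, where $\theta$ is the angle to $p_1$. Non-eikonal terms are of order $|\mathbf k|/M\lesssim\lambda$.

The product of the two amplitudes is at most of order $\lambda$ for every $Y$. An additional Glauber gluon does not alter this estimate, since it transfers at most $\lambda M$ and changes no abelian charge. The real-virtual and double-real terms are thus power suppressed, as they are in vector-boson fusion [17]. Their soft divergences cancel against virtual terms of the same power. Equation (2.11) is therefore the whole colour-exchange term at leading power.

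### The bottom mass

In the 4FNS, $G_2$ starts with an incoming gluon. Its coefficient function is known for two unequal masses [18]. We derive the $Q^2=0$ limit directly, because its moments take a simple form.

At $q^2=0$, one has $q_\mu q_\nu W_2^{\mu\nu}=(P_2\!\cdot q)\,G_2$. The Ward identity replaces the current by a scalar vertex $V=MP_L-m_bP_R$. For $\phi(q)\,g(k)\to T(p)\,\bar b(p')$, set $t_1=2p\cdot k$, $u_1=2p'\!\cdot k$ and $s'=t_1+u_1$. The amplitude is proportional to

$$
\bar u\,V\left[\frac{2p'\!\cdot\varepsilon}{u_1}-\frac{2p\cdot\varepsilon}{t_1}+\frac{s'}{t_1u_1}\,(\gamma\!\cdot\!\varepsilon)(\gamma\!\cdot\! k)\right]v .
$$

Its square, summed over spins, is

$$
\frac{2(M^2+m_b^2)\,s'^2}{t_1u_1}-4(M^2-m_b^2)^2\left[\frac{s'-M^2-m_b^2}{t_1u_1}-\frac{M^2}{t_1^2}-\frac{m_b^2}{u_1^2}\right].
$$

The corresponding square for $\phi\,b\to T$ with a massless $b$ quark is $M^4$.

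Put $\rho=m_b^2/M^2$ and $z=M^2/s'=(1+\rho+2\sqrt\rho\cosh\vartheta)^{-1}$. The phase-space integrals are

$$
\int\frac{du_1}{t_1u_1}=\frac{2\vartheta}{s'},\qquad \int du_1\frac{M^2}{t_1^2}=\int du_1\frac{m_b^2}{u_1^2}=2\sqrt\rho\,z\sinh\vartheta .
$$

Hence $G_2(\xi,0)=2\xi\,(C_g\otimes g)(\xi)$, where, with $T_R=1/2$,

$$
C_g(z)=\frac{\alpha_sT_R}{2\pi}\Big[2(1+\rho)\,\vartheta-8(1-\rho)^2\sqrt\rho\,z^2\,(\vartheta\cosh\vartheta-\sinh\vartheta)\Big].\tag{2.12}
$$

For $\rho\to0$, the bracket tends to $[z^2+(1-z)^2]\ln[(1-z)^2/(z^2\rho)]+4z(1-z)$. This is the 5FNS coefficient [19] at $\mu_F=m_b$, as it should be.

We now take the moment $\int dz\,z^{N-1}C_g$. We integrate the first term by parts once and the second twice, using $dz/d\vartheta=-2\sqrt\rho\,z^2\sinh\vartheta$. The result is

$$
C_g(N)=\frac{\alpha_sT_R}{2\pi}\left[\frac{(1+\rho)\,\Phi_N}N-\frac{2(1-\rho)^2\,\Phi_{N+1}}{(N+1)(N+2)}\right],\qquad \Phi_n=\int_{-\infty}^{\infty}d\vartheta\,z^n .\tag{2.13}
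$$

The substitution $w/(1-w)=\sqrt\rho\,e^\vartheta$ gives $\Phi_n=B(n,n)\,{}_2F_1(n,n;2n;1-\rho)$. With $\ell=\ln(1/\rho)$ and the harmonic sum $S_1$, its expansion (Eq. 15.3.10 of Ref. [20]) is

$$
\Phi_n=\ell-2S_1(n-1)+n^2\rho\,\big[\ell+2-2S_1(n)\big]+O(\rho^2\ell).\tag{2.14}
$$

Only integer powers of $\rho$ occur, so at this order there is no term linear in $m_b$.

## 3. Single VLQ production at NNLO

Combining Eqs. (2.3) and (2.11), the 5FNS cross section is

$$
\boxed{\;d\sigma_{\rm NNLO}=d\sigma_{\rm SF}+\frac29\,\alpha_s^2\left[-\frac{\pi^2}3-2\,{\rm Li}_2\!\Big(-\frac{Q^2}{M_W^2}\Big)\right]d\sigma_{\rm LO}+O(a^2\lambda)\;}\tag{3.1}
$$

The first term uses NNLO structure functions and is exact in $M_W/M$. The second has Born kinematics, with $Q^2=p_{T,j}^2/(1-x)$ for a forward jet of transverse momentum $p_{T,j}$. It can be added to any differential calculation of the factorisable terms by reweighting LO events.

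### Total rate

Since $\chi'(y)=2\ln(1+y)/y$, differentiation confirms that

$$
X(y)\equiv\int_0^y\frac{\chi(y')\,dy'}{(1+y')^2}=\frac{y\,\chi(y)}{1+y}-\ln^2(1+y).\tag{3.2}
$$

The inversion formula for the dilogarithm gives $\chi(y)=\ln^2y+2\,{\rm Li}_2(-1/y)$, so $X(\infty)=0$. By Eq. (2.4), colour exchange cancels at each value of $x_1$ and $\xi$.

The edges of phase space do not spoil this. For $M_W\ll Q\ll M$, the relative error of Eq. (2.11) grows to $Q/M$. Its integral with the weight (2.4) is still of order $\lambda$. As $x\to1$, the deflection angle grows as $\lambda/\sqrt{1-x}$, which is integrable against the Born factor $1-x$. We conclude that

$$
\sigma_{\rm NNLO}=\sigma_{\rm SF}\,\big[1+O(a^2\lambda)\big].\tag{3.3}
$$

Physically, the gluons only change the phase of the light-quark wave function at each impact parameter. This redistributes the quark in transverse momentum and preserves its norm.

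Reference [10] anticipated cancellations in inclusive quantities, and collinear factorisation [21] with the $W$ boson as a parton suggests that this one persists at higher orders. We have derived it at NNLO. It does not apply to the top quark, for which $\lambda\simeq0.46$ and the correction is about half a percent [9].

### Matching the flavour schemes

We use the FONLL prescription [22]. It adds to the 5FNS result the difference between the 4FNS result and its massless limit. Through order $\alpha_s^2$, that limit is already contained in the NNLO 5FNS rate, including the whole massless limit of the NLO 4FNS rate. The matched cross section is thus $\sigma_{\rm NNLO}+\Delta\sigma_b$. By Eq. (2.5), the leading mass term is

$$
\Delta\sigma_b=\frac{g^4\kappa^2}{64\pi M_W^2}\int\frac{dN}{2\pi i}\,\tau^{1-N}f_W(N)\,\Delta C_g(N)\,g(N).\tag{3.4}
$$

Here $g(N)$ is the moment of the gluon density, and $\Delta C_g$ is Eq. (2.13) minus the terms that do not vanish as $\rho\to0$. We have not computed the mass terms with one more power of $\alpha_s$.

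To estimate the size of Eq. (3.4), we note that the NLO 5FNS rates of Ref. [3] scale locally as $\tau^{1-N}$, with $N$ between 2.6 and 3.3. At $N=3$, the mean value of $x$ is $(N-1)/(N+1)=1/2$, as quoted in the introduction. At the same point, Eqs. (2.13) and (2.14) give

$$
\frac{\Delta C_g(3)}{C_g(3)}=\rho\,\frac{58\,\ell-98}{7\,\ell-19}+O(\rho^2).\tag{3.5}
$$

Table 1 compares this ratio with the gap between the two schemes.

| $M_T$ [GeV] | $1-\sigma^{\rm 4FNS}_{\rm NLO}/\sigma^{\rm 5FNS}_{\rm NLO}$, from Ref. [3] | $\Delta C_g(3)/C_g(3)$ | $a^2\lambda$ |
|---|---|---|---|
| 800 | 17% | $3.2\times10^{-4}$ | $3.1\times10^{-4}$ |
| 1200 | 26% | $1.4\times10^{-4}$ | $2.1\times10^{-4}$ |
| 1600 | 26% | $8.0\times10^{-5}$ | $1.6\times10^{-4}$ |
| 2000 | 31% | $5.1\times10^{-5}$ | $1.2\times10^{-4}$ |

*Table 1. The NLO gap between the schemes, the leading bottom-mass term, and the parameter controlling the remainder of Eq. (3.3). We use $m_b=4.7$ GeV, $M_W=80.4$ GeV and $\alpha_s=0.118$.*

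The leading mass term is about three orders of magnitude smaller than the gap, or less. This quantifies the expectation of Refs. [3,23] that the gap comes from logarithms. The matched rate coincides with the 5FNS rate for practical purposes, so the gap need not be assigned to it as an uncertainty.

### The forward jet

The function $\chi$ increases monotonically and changes sign once, at $y\simeq2.39$. Since $X(0)=X(\infty)=0$, it follows that $X(y)<0$ for all $y>0$. Colour exchange therefore increases the rate above any lower cut on $Q^2$, and hence above any lower cut on $p_{T,j}$.

At fixed $x_1$ and $\xi$, the cut $p_{T,j}>p_c$ means $y>y_c=p_c^2/[(1-x)M_W^2]$. The LO acceptance is $1/(1+y_c)$. By Eq. (3.2), it is multiplied by

$$
1+a^2\,\Xi(y_c),\qquad \Xi(y)=(1+y)\ln^2(1+y)-y\,\chi(y).\tag{3.6}
$$

Table 2 gives some values. For harder cuts, they reach or exceed the 1–2% scale uncertainty of the NLO 5FNS total rate [3]. That uncertainty cannot probe this colour structure, which first appears at NNLO.

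| $Q/M_W$ | 0 | 0.5 | 1 | 2 | 3 |
|---|---|---|---|---|---|
| Spectrum at $Q$, $a^2\chi$ | −1.02% | −0.87% | −0.51% | +0.45% | +1.43% |
| Rate above $Q$, $a^2\Xi$ | 0 | +0.24% | +0.81% | +2.21% | +3.56% |

*Table 2. Colour-exchange corrections at leading power, for $\alpha_s=0.118$. Corrections to these entries grow with $Q/M_T$.*

The overall displacement of the jet spectrum also has a closed form. Let $I(R)=\int_0^Rdy\,\ln^2(1+y)/y$, which behaves as $\frac13\ln^3R+2\zeta(3)$ at large $R$. Two integrations by parts give

$$
\int_0^\infty\frac{\chi(y)\ln y}{(1+y)^2}\,dy=-\int_0^\infty\frac{X(y)}y\,dy=\lim_{R\to\infty}\big[3I(R)-\chi(R)\ln(1+R)\big]=6\zeta(3).
$$

At fixed $x_1$ and $\xi$, the jet energy is fixed at leading power. Thus $\ln p_{T,j}$ equals $\frac12\ln y$ plus a constant. The pseudorapidity $\eta_j$, measured along proton 1, equals $-\frac12\ln y$ plus a constant. Colour exchange shifts their means by

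$$
\delta\langle\ln p_{T,j}\rangle=-\,\delta\langle\eta_j\rangle=\frac23\,\zeta(3)\,\alpha_s^2\simeq0.011 .\tag{3.7}
$$

This shift is the same at every $x_1$ and $\xi$, and the distribution of these two variables is unchanged. Equation (3.7) is therefore independent of the parton densities, the collider energy and $M_T$.

The factor (2.10) also leaves the polarisation of $T$ unchanged. Decay distributions that are insensitive to a recoil of order $M_W$ therefore receive no colour-exchange correction from the production stage at leading power.

## 4. Conclusions

We have obtained the NNLO QCD cross section for the single production of a heavy vector-like top partner, Eq. (3.1). Its factorisable part follows from known structure functions. The new part is the colour exchange between the two quark lines, which we computed at leading power in $M_W/M_T$ without a high-energy expansion.

This term cancels in the total rate. It makes the forward jet harder and more central by a universal amount, and it raises the acceptance of a transverse-momentum cut at the percent level. Matching to the 4FNS adds a leading mass term of relative size about $10^{-4}$.

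We have not performed the convolution with parton densities, so the numerical size of the factorisable NNLO correction remains to be evaluated from Eq. (2.3). The remainder of Eq. (3.3) rests on perturbative power counting, and we have not computed its coefficient. Top-quark loops, second-order bottom-mass terms and finite-width effects are not included.
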